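# A short proof of the Meng–Zhong characterization of toric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng and Zhong proved that a smooth rationally connected projective variety $X$ with a reduced divisor $D$ is a toric pair if and only if $X$ has an int-amplified endomorphism that restricts to an étale self-map of $X\setminus D$. We give a short algebraic proof that uses only textbook results. By a separate argument, we answer their question on splitting an endomorphism according to its eigenvalues. This also gives a shorter proof of their characterization of $(\mathbb P^1)^n$.

## 1. Introduction

We work over an algebraically closed field of characteristic zero. Varieties are irreducible. A surjective endomorphism $f$ of a projective variety is *int-amplified* if $f^*H-H$ is ample for some ample Cartier divisor $H$. It is *$q$-polarized*, for an integer $q>1$, if $f^*H\sim qH$ for some such $H$. A pair $(X,D)$ is *toric* if $X\setminus D$ is a torus whose action on itself extends to $X$.

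Our main purpose is to give a simple proof of the following theorem.

**Theorem A** (Meng–Zhong [MZo23, Theorem 1.5]). *Let $X$ be a smooth rationally connected projective variety and $D$ a reduced divisor on $X$. Then $(X,D)$ is a toric pair if and only if $X$ has an int-amplified endomorphism $f$ that restricts to an étale morphism $X\setminus D\to X\setminus D$.*

No assumption is made on the singularities of $D$.

### Previous proofs

Hwang and Nakayama [HN11] treated Fano manifolds of Picard number one. Meng and Zhang treated polarized $f$ in [MZa19], and $f$ with at most two eigenvalues on $N^1(X)$ in [MZa22].

The proof of the general case in [MZo23] starts from Yoshikawa's theorem [Yos21] that $X$ is of Fano type, which depends on the equivariant minimal model program. It shows that the sheaf of logarithmic forms is semistable. The vanishing of its Chern classes [MZa22] and the flatness criterion of Greb–Kebekus–Peternell [GKP16], which rests on Simpson's correspondence, then make this sheaf trivial. The proof ends with the log canonicity theorem of Broustet–Höring [BH14] and the toric criterion of Brown–McKernan–Svaldi–Zong [BMSZ18].

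The most direct later route known to me is also due to Meng and Zhong [MZo24, Theorems 1.5 and 4.2]. They show that an $f$-invariant reflexive sheaf on a klt variety is pseudo-effective, and deduce that it becomes locally free and numerically flat on a quasi-étale cover. They then apply the structure theory of Druel and Lo Bianco [DLB22] for pairs with numerically flat logarithmic tangent bundle. Ejiri and Yoshikawa [EY23] approach such pairs through positive characteristic.

Moraga, Yáñez and Yeong [MYY24a, MYY24b] obtain toric structures up to finite covers by a different method, based on the Jordan property of fundamental groups of Fano type pairs. Their results and those of [MZo24] allow $X$ to be singular, which we do not.

### What is new

Like the earlier proofs of Theorem A, ours trivializes the logarithmic tangent sheaf. The simplification is that the deep inputs can be replaced by one observation: *lifting a curve through $f$ shrinks its degree, per sheet, by a fixed factor.* We use it three times.

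1. Every coherent sheaf with $f^*\mathcal F\cong\mathcal F$ is nef. Applied to a Fitting ideal, this shows that every such sheaf is locally free.
2. The frame bundle of such a sheaf is the complement of a nef divisor in a projective variety. Rational curves through one frame therefore sweep out a global frame.
3. There is no nonconstant map $\mathbb A^1\to X\setminus D$. This forces $\operatorname{Aut}^0(X,D)$ to be a torus.

The proof, in Sections 2–4, uses none of the results listed above. It needs no minimal model program, stability theory, higher Chern classes, flatness criterion, singularities of pairs or toric criterion.

Section 5 is independent of Sections 3 and 4. It proves the following theorem, which answers [MZo23, Question 1.8] and is, to my knowledge, new.

**Theorem B.** *Let $f$ be a surjective endomorphism of a smooth rationally connected projective variety $X$. Suppose that the distinct eigenvalues $\lambda_1,\dots,\lambda_r$ of $f^*$ on $N^1(X)$ are real and greater than $1$. Then they are integers, and*
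$$(X,f)\cong (Y_1\times\dots\times Y_r,\ g_1\times\dots\times g_r),$$
*where $Y_i$ is smooth, of Fano type and of positive dimension, and $g_i$ is $\lambda_i$-polarized.*

**Corollary C** (Meng–Zhong [MZo23, Theorem 1.6]). *A smooth rationally connected projective variety $X$ of dimension $n$ is isomorphic to $(\mathbb P^1)^n$ if and only if it has a surjective endomorphism with exactly $n$ distinct eigenvalues on $N^1(X)$, all real and greater than $1$.*

For Theorem B we do use Yoshikawa's theorem, as the original proof of Corollary C does. We avoid that proof's generalized Hodge index theorem, density of periodic points, Ando's theorem on conic bundles, and induction on dimension.

## 2. Conventions and standard facts

From now on $X$ is smooth, projective and rationally connected, of dimension $n\ge1$. We use two standard properties of such varieties [Deb01, Chapter 4].

* **(R1)** There are a point $x\in X$, a variety $T$, and a dominant morphism $e\colon\mathbb P^1\times T\to X$ with $e(0,t)=x$ for all $t$. (Deform a very free rational curve, keeping one point fixed.)
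* **(R2)** $H^1(X,\mathcal O_X)=0$, and $X$ has no nontrivial connected finite étale cover.

In Sections 3 and 4, $f$ is int-amplified, and $H$ is an ample divisor with $f^*H-H$ ample. Since $f^*H$ is ample, $f$ is finite. Since $X$ is smooth, $f$ is then flat.

Ampleness is an open condition, so $f^*H-cH$ is ample for some $c>1$. For a morphism $u\colon C\to X$ from a smooth projective curve, put $h(u)=\deg u^*H$. Then
$$h(f\circ u)\ \ge\ c\,h(u). \tag{1}$$

## 3. Invariant sheaves are trivial

Call a coherent sheaf $\mathcal F$ on $X$ *invariant* if $f^*\mathcal F\cong\mathcal F$.

**Lemma 1.** *An invariant sheaf $\mathcal F$ is nef. That is, for every morphism $u\colon C\to X$ from a smooth projective curve, every line bundle quotient $Q$ of $u^*\mathcal F$ has $\deg Q\ge0$.*

*Proof.* For some $m>0$ the sheaf $\mathcal F(mH)$ is globally generated. Hence
$$\deg Q\ge -m\,h(u)\quad\text{for all pairs }(u,Q). \tag{2}$$
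It suffices to show that if (2) holds for a real number $m>0$, then it holds for $m/c$.

Given $(u,Q)$, normalize a component of $C\times_{u,X,f}X$ that dominates $C$. This gives a finite cover $\nu\colon C'\to C$ and a morphism $u'\colon C'\to X$ with $f\circ u'=u\circ\nu$. The line bundle $\nu^*Q$ is a quotient of $u'^*f^*\mathcal F\cong u'^*\mathcal F$. By (2) and (1),
$$\deg\nu\cdot\deg Q\ \ge\ -m\,h(u')\ \ge\ -\frac mc\,\deg\nu\cdot h(u).\qquad\blacksquare$$

**Lemma 2.** *An invariant sheaf $\mathcal F$ is locally free.*

*Proof.* Let $r$ be the rank of $\mathcal F$ and $I$ its $r$-th Fitting ideal. The zero set $Z\ne X$ of $I$ is the locus where $\mathcal F$ is not locally free. Fitting ideals commute with base change [Eis95, §20.2] and $f$ is flat, so
$$f^*I\cong\operatorname{Fitt}_r(f^*\mathcal F)=I.$$
Thus $I$ is invariant. If $Z\ne\emptyset$, choose $u\colon C\to X$ whose image meets $Z$ but is not contained in $Z$. Then the ideal $I\cdot\mathcal O_C$ is a line bundle quotient of $u^*I$ of negative degree. This contradicts Lemma 1. $\blacksquare$

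**Proposition 3.** *An invariant sheaf $E$ is a trivial vector bundle.*

*Proof.* By Lemma 2, $E$ is a vector bundle, say of rank $r\ge1$. Duals, determinants and direct sums of invariant bundles are invariant, hence nef. In particular $E$ and $E^\vee$ are nef. Since a bundle on $\mathbb P^1$ is a sum of line bundles, $u^*E$ is trivial for every $u\colon\mathbb P^1\to X$.

*Step 1: the frame bundle has a nef boundary.* Let $\pi\colon\overline P\to X$ be the projective bundle of lines in $V=E^{\oplus r}\oplus\mathcal O_X$. Write its points as $[v_1:\dots:v_r:s]$. The equation
$$s\cdot v_1\wedge\dots\wedge v_r=0$$
defines an effective Cartier divisor $B$ whose complement $P$ is the frame bundle of $E$. We have
$$\mathcal O(B)\cong\mathcal O(r+1)\otimes\pi^*\det E,$$
and $\mathcal O(1)$ is a quotient of $\pi^*V^\vee$. Since $V^\vee$ and $\det E$ are nef, $B$ is nef.

*Step 2: $P$ contains a projective variety $W$ that maps onto $X$.* Take $x$ and $e$ as in (R1), and fix a frame $p$ of $E$ at $x$. The bundle $e^*E$ is trivial on every $\mathbb P^1\times\{t\}$. By cohomology and base change, it is the pullback of its restriction to $\{0\}\times T$. That restriction is trivialized by $p$. So $e$ lifts to
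$$\tilde e\colon\mathbb P^1\times T\to P,\qquad \tilde e(0,t)=p.$$
Let $W$ be the closure in $\overline P$ of the image of $\tilde e$. It maps onto $X$.

Every point of $W$ lies on a limit of the curves $\tilde e(\mathbb P^1\times\{t\})$, by properness of the Hilbert scheme applied to their graphs in $\mathbb P^1\times\overline P$. These curves are connected, pass through $p$, and avoid $B$. Hence each limit is a connected effective $1$-cycle $C$ through $p$ with $B\cdot C=0$.

As $B$ is nef, it has degree zero on every component of $C$. So each component is either contained in $B$ or disjoint from $B$. Since $C$ is connected and $p\notin B$, all components are disjoint from $B$. Therefore $W\subset P$.

*Step 3: $W$ is a section of $P\to X$.* The morphism $W\to X$ is proper and affine, hence finite. The group
$$\Gamma=\{a\in \mathrm{GL}_r: Wa=W\}$$
acts freely on its fibres, so $\Gamma$ is finite.

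Consider the morphism $W\times_XW\to\mathrm{GL}_r$ that sends two frames $(w,w')$ to the matrix $a$ with $w'=wa$. Its source is projective and its target is affine, so it is constant on each irreducible component. A component that dominates $X$ has dimension $n$ and maps onto both factors $W$. Its constant value therefore lies in $\Gamma$. Over a general point of $X$ only these components occur, so $\Gamma$ is transitive on the general fibre of $W\to X$.

Thus $W/\Gamma\to X$ is finite and birational, hence an isomorphism. Since $\Gamma$ acts freely, $W\to X$ is étale. By (R2) it is an isomorphism. So $E$ has a global frame. $\blacksquare$

*Attribution.* Lemmas 1 and 2 are modelled on familiar arguments for Frobenius-invariant sheaves in positive characteristic. Biswas and dos Santos [BdS09] proved that a bundle on a rationally connected manifold is trivial if it is trivial on all rational curves, and the idea of trivializing along a pointed family of rational curves comes from there. Steps 1–3 prove the case we need directly. The limit argument in Step 2 is of the kind used for nef reductions [BCE+02]. The statement of Proposition 3 also follows from [MZo24, Theorem 4.2] together with [BdS09].

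## 4. Proof of Theorem A

Suppose first that $(X,D)$ is toric. Multiplication by $2$ on the lattice preserves the fan, so the étale map $t\mapsto t^2$ of the torus extends to an endomorphism $f$ of $X$. We have $f^*H=2H$ for every torus-invariant divisor $H$. Taking $H$ ample shows that $f$ is int-amplified.

Conversely, let $f$ be as in the theorem and put $U=X\setminus D$. The inclusion $f(U)\subset U$ gives $f^{-1}(D)\subset D$. The divisor $f^{-1}(D)$ has at least as many components as $D$, so $f^{-1}(D)=D$ as sets. In particular $f\colon U\to U$ is a finite étale cover.

*Step 1: the logarithmic tangent sheaf is trivial.* Let
$$E=T_X(-\log D)=\ker\bigl(T_X\to\mathcal O_D(D)\bigr)$$
be the sheaf of vector fields that preserve the ideal of $D$. This condition can be tested at the generic points of $D$, so $E$ is reflexive. Since $f$ is flat, $f^*E$ is reflexive too.

On $U$, the differential $df$ identifies $E$ with $f^*E$. Now take a general point of a component of $D$. Choose local coordinates $y_1,\dots,y_n$ at its image, with $D=\{y_1=0\}$, and let $z_1$ be a local equation of $D$ at the point itself. Since $f\colon D\to D$ is generically étale, $z_1$ and the functions $z_j=f^*y_j$ for $j\ge2$ are local coordinates. We have $f^*y_1=\varepsilon z_1^m$ with $\varepsilon$ a unit and $m\ge1$. Hence
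$$f^*\frac{dy_1}{y_1}=m\,\frac{dz_1}{z_1}+\frac{d\varepsilon}{\varepsilon},\qquad f^*dy_j=dz_j\quad(j\ge2).$$
So a basis of logarithmic forms pulls back to a basis.

Dually, $df$ identifies $E$ with $f^*E$ outside a subset of codimension at least two. By reflexivity, $E\cong f^*E$ on $X$. By Proposition 3, $E$ is trivial.

*Step 2: every morphism $\mathbb A^1\to U$ is constant.* Otherwise, among the nonconstant maps $u\colon\mathbb P^1\to X$ with $u(\mathbb A^1)\subset U$, choose one that minimizes the positive integer $h(u)$. Every finite étale cover of $\mathbb A^1$ is trivial, so $u|_{\mathbb A^1}$ lifts through $f\colon U\to U$. The lift extends to $\mathbb P^1$, giving $u=f\circ u'$ with $u'$ of the same kind. By (1), $h(u')\le h(u)/c<h(u)$, a contradiction.

*Step 3: the torus.* Let $G$ be the identity component of the group of automorphisms of $X$ that preserve $D$. It is an algebraic group with Lie algebra $H^0(X,E)$. By (R2), $\operatorname{Pic}X$ is discrete. So $G$ fixes the class of a very ample line bundle and is therefore linear.

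By Step 1, $\operatorname{Lie}G$ generates $E|_U=T_U$. Every $G$-orbit in $U$ is thus open, and $G$ is transitive on $U$.

The action on $U$ is faithful, so by Step 2 the group $G$ contains no copy of $\mathbb G_a$. A connected linear algebraic group with this property is a torus. Finally, a faithful transitive action of a commutative group is simply transitive. Hence $U\cong G$, and $(X,D)$ is a toric pair. $\blacksquare$

## 5. Proof of Theorem B and Corollary C

Recall that $X$ is *of Fano type* if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. In this section only, we use the following result.

**Yoshikawa's theorem** [Yos21, Corollary 1.4]. *A smooth rationally connected projective variety with an int-amplified endomorphism is of Fano type.*

By the cone and base point free theorems [KM98, Theorems 3.7 and 3.3], the nef cone of such a variety has finitely many extremal rays, each spanned by a base point free divisor.

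Let $f$ be as in Theorem B, and order the eigenvalues so that $\lambda_1>\dots>\lambda_r>1$.

*Step 1: the factors.* The operator $f^*$ is invertible on $N^1(X)$. So $f$ is finite, and $f^*$ maps the nef cone onto itself. For an ample divisor $A$, the rational class
$$H=(f^*-1)^{-1}A=\sum_{j\ge1}(f^*)^{-j}A$$
is ample, and $f^*H-H=A$. Thus $f$ is int-amplified and Yoshikawa's theorem applies.

Choose a base point free generator of each extremal ray of the nef cone. Some power $(f^*)^m$ preserves every ray, so each generator is killed by $(f^*)^m-\lambda^m$ for some $\lambda>0$. The factors $f^*-\zeta\lambda$ with $\zeta^m=1$ and $\zeta\ne1$ are invertible, because all eigenvalues of $f^*$ are positive. So each generator is an eigenvector of $f^*$.

The generators span $N^1(X)$, so every $\lambda_i$ occurs in this way. Each $\lambda_i$ is then rational and an algebraic integer, hence an integer.

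Let $L_i$ be a sufficiently divisible multiple of the sum of the generators with eigenvalue $\lambda_i$. Then $\sum L_i$ is ample, and $f^*L_i\sim\lambda_iL_i$ by (R2). The divisor $L_i$ defines a surjection $\phi_i\colon X\to Y_i$ with connected fibres. Here $Y_i$ is normal of dimension $d_i\ge1$, and $L_i\sim\phi_i^*A_i$ with $A_i$ very ample.

The maps $\phi_i\circ f$ and $\phi_i$ contract the same curves. Stein factorization gives $\phi_i\circ f=g_i\circ\phi_i$ with $g_i\colon Y_i\to Y_i$ finite, and $g_i^*A_i\sim\lambda_iA_i$. Put
$$Y=\prod Y_i,\qquad g=\prod g_i,\qquad \phi=(\phi_1,\dots,\phi_r)\colon X\to Y.$$
Then $\phi\circ f=g\circ\phi$, and $\phi$ is finite because $\sum L_i$ is ample. We show that $\phi$ is an isomorphism.

*Step 2: $\phi$ is surjective.* Let $Z_j$ be the image of $X$ in $Y_1\times\dots\times Y_j$, with $Z_0$ a point. Put $s_j=\dim Z_j$ and $a_j=s_j-s_{j-1}$, so that $\sum a_j=s_r=n$. The general fibre of $Z_j\to Z_{j-1}$ has dimension $a_j$, and $A_j$ is ample on it. By the projection formula,
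$$L_1^{a_1}\cdots L_r^{a_r}>0.$$

Consider any $b=(b_1,\dots,b_r)$ with $\sum b_i=n$ and $L_1^{b_1}\cdots L_r^{b_r}>0$. Pulling back by $f$ gives $\prod\lambda_i^{b_i}=\deg f$, and the same holds for $a$. Also $b_1+\dots+b_j\le s_j$, because $L_1,\dots,L_j$ are pulled back from $Z_j$. Summation by parts gives
$$0=\sum_{i=1}^r(a_i-b_i)\log\lambda_i=\sum_{j=1}^{r-1}(s_j-b_1-\dots-b_j)\log\frac{\lambda_j}{\lambda_{j+1}}.$$
The logarithms on the right are positive and their coefficients are nonnegative. Hence $b=a$.

Expanding $L_i^{d_i}\cdot(L_1+\dots+L_r)^{n-d_i}>0$ now shows that $d_i\le a_i$. So $\dim Y\le n$, and the finite morphism $\phi$ is surjective.

*Step 3: $\phi$ is étale over a product of dense open sets.* The relation $\phi\circ f=g\circ\phi$ gives an equality of ramification divisors
$$R_f+f^*R_\phi=R_\phi+\phi^*R_g.$$
Call a prime divisor $S\subset X$ *horizontal* if $\phi_i(S)=Y_i$ for all $i$. Then $S$ is horizontal if and only if $f(S)$ is. Since $g$ is a product map, $\phi^*R_g$ has no horizontal component. Hence the horizontal part $R$ of $R_\phi$ satisfies $f^*R\le R$.

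The decreasing sequence of effective divisors $(f^*)^jR$ is eventually constant. Both $f^*$ and $f^*-1$ are invertible on $N^1(X)$, so $R$ is numerically trivial. Thus $R=0$.

We can therefore choose smooth dense open sets $U_i\subset Y_i$ such that $\phi^{-1}(\prod U_i)$ avoids $R_\phi$. Then $\phi$ is étale over $\prod U_i$.

*Step 4: $\phi$ is an isomorphism.* In characteristic zero, the étale fundamental group of $\prod U_i$ is $\prod\pi_1(U_i)$ [SGA1, XIII.4.6]. Every open subgroup contains a product of open normal subgroups. So there are finite Galois covers $M_i\to Y_i$, with $M_i$ normal and with groups $G_i$, such that $M=\prod M_i\to Y$ factors through $X$. Thus $X=M/\Gamma$ for a subgroup $\Gamma\subset\prod G_i$. Put $\Gamma_i=\Gamma\cap G_i$.

An element of $\prod G_i$ with two or more nontrivial coordinates has a fixed locus of codimension at least two in $M$. So every element of $\Gamma$ that fixes a prime divisor pointwise lies in $\prod\Gamma_i$. The quotients of $M$ by $\prod\Gamma_i$ and by $\Gamma$ therefore have the same ramification index along each prime divisor. Hence
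$$\prod (M_i/\Gamma_i)\longrightarrow M/\Gamma=X$$
is étale in codimension one. Since $X$ is smooth, this map is étale by purity of the branch locus. By (R2) it is an isomorphism.

So $\phi$ is the product of the finite maps $M_i/\Gamma_i\to Y_i$. Each of them is an isomorphism, because $\phi_i$ has connected fibres and $Y_i$ is normal. This proves $(X,f)\cong(Y,g)$.

The factors $Y_i$ are smooth and rationally connected because $X$ is. They are of Fano type by Yoshikawa's theorem. $\blacksquare$

*Proof of Corollary C.* If there are $n$ eigenvalues, Theorem B writes $X$ as a product of $n$ smooth rationally connected varieties of positive dimension. Each must be $\mathbb P^1$. Conversely, the endomorphism $(z_1,\dots,z_n)\mapsto(z_1^2,z_2^3,\dots,z_n^{n+1})$ of $(\mathbb P^1)^n$ has eigenvalues $2,3,\dots,n+1$. $\blacksquare$
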